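# A short proof of global existence for the continuous generalized exchange-driven growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Schlichting proved global existence of weak solutions to the continuous generalized exchange-driven growth equation for kernels that are singular at zero and grow superlinearly at infinity. We give a short, self-contained proof in which compactness follows from three explicit test functions. The proof shows that their hypothesis on the second derivative of the kernel is unnecessary. A final section gives short arguments for uniqueness, local existence and gelation.

## 1. Introduction

### Setting

For $x>0$ write $\hat x=\min(1,x)$, $\check x=\max(1,x)$ and $w(x)=1+x$. Put
$$
\langle f,c\rangle=\int_0^\infty fc\,dx,\qquad \|c\|_p=\langle w^p,|c|\rangle,\qquad M_p(c)=\langle x^p,c\rangle .
$$
Let $Y_{-\beta,r}$ be the space of $c\in L^1(0,\infty)$ with $\langle x^{-\beta}+x^r,|c|\rangle<\infty$, and let $Y^+_{-\beta,r}$ be its positive cone. We use the norm $\|\cdot\|_r$ on $Y_{0,r}$.

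Throughout, the kernel $K(x,y,z)\ge0$ is measurable, symmetric in $(x,y)$, and zero unless $z\le\min(x,y)$. Set
$$
\kappa[c]=K(x,y,z)c(x)c(y),\qquad \Delta_zf(x)=f(x+z)-2f(x)+f(x-z).
$$
Triple integrals are taken over $\{0<z\le\min(x,y)\}$.

A *weak solution in $Y_{-\beta,r}$ on $[0,T)$* is a map $t\mapsto c_t\in Y^+_{-\beta,r}$ that is continuous into $L^1$, is bounded in $Y_{-\beta,r}$ on compact time intervals, and for every $t<T$ satisfies $\int_0^t\iiint\kappa[c_s]\,ds<\infty$ and
$$
\langle f,c_t\rangle=\langle f,c_0\rangle+\int_0^t\iiint\Delta_zf(x)\,\kappa[c_s]\,ds\qquad\text{for all }f\in L^\infty. \tag{1}
$$
This is Definition 1.7 of [1]. For $T=\infty$ the bound is understood locally in time, as in the proof in [1]. A bound uniform on $[0,\infty)$ is false in general (§3.5).

### The known result

Let $\alpha\ge0$ and $\mu,\nu\in[0,2]$, with $\mu+\nu\le3$ and $\lambda:=\max(\mu,\nu)>1$. For a measurable $\varphi\ge0$, consider the conditions
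$$
K(x,y,z)\le\tfrac12\,\hat x^{-\alpha}\hat y^{-\alpha}\bigl(\check x^\mu\check y^\nu+\check x^\nu\check y^\mu\bigr)\varphi(z), \tag{A1}
$$
$$
\partial_x^2K(x,y,z)\le\hat y^{-\alpha}\check y^\lambda\varphi(z), \tag{A2}
$$
and, if $\alpha>0$,
$$
\widehat{(x-z)}^{-\alpha}K(x,y,z)\le C_\alpha\,\hat x^{-2\alpha}\hat y^{-\alpha}\check x^\lambda\check y^\lambda\varphi(z)\qquad(z\le x). \tag{A3}
$$

**Theorem (Lam–Schlichting [1, Theorem 1.9]).** *Assume (A1)–(A3) with $\varphi\in Y^+_{-2\alpha,2\lambda}$. Then every $c_0\in Y^+_{-\alpha,\lambda}$ is the initial value of a weak solution in $Y_{-\alpha,\lambda}$ on $[0,\infty)$.*

Kernels of at most linear growth were treated earlier in [2, 3]; the existence theorems of [2] also assume derivative bounds on $K$. For the discrete model, existence in the range $\mu,\nu\le2$, $\mu+\nu\le3$ is due to Esenturk [4], and to Si and Giri [5] for data with only a finite $\lambda$-th moment. To my knowledge, [1] contains the only previous proof of the theorem above.

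### What is new

We give a simpler proof of the following stronger statement.

**Theorem 1.** *Assume (A1) and*
$$
A:=\int_0^\infty(1+z^2)\,\psi(z)\,dz<\infty,\qquad\text{where }\psi(z):=\hat z^{-2\alpha}\varphi(z).
$$

*(a) Every $c_0\in Y^+_{0,\lambda}$ is the initial value of a weak solution in $Y_{0,\lambda}$ on $[0,\infty)$ that conserves $M_0$ and $M_1$.*

*(b) If in addition (A3) holds and $c_0\in Y^+_{-\alpha,\lambda}$, this is a weak solution in $Y_{-\alpha,\lambda}$.*

Since $\varphi\in Y_{-2\alpha,2\lambda}$ implies $A<\infty$, Theorem 1 contains the Lam–Schlichting theorem. It drops (A2), and it needs two moments of $\varphi$ at infinity instead of $2\lambda$.

Like [1], we use the truncation and weak compactness scheme of Stewart [6]; see also [7]. The simplification lies in the estimates, which make up most of the proof in [1].

| Task | In [1] | Here |
|---|---|---|
| Singularity at zero | Carried through the compactness argument | Absorbed into $\psi$; the negative moment is bounded at the end |
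| Moment bound | Several regions and subcases, with interpolation from [5] | One pointwise inequality |
| Tails | A de la Vallée-Poussin weight and its convexity inequalities | Test with $\min(w^\lambda,\varepsilon w^3)$ |
| Uniform integrability | A nonlinear functional of $c$, a discrete product rule, integration by parts, (A2) and (A3) | Test with $\mathbf 1_E$ |

Testing with indicators of small sets is classical for coagulation equations [6]. Luo and Liu [8] use a small-set bootstrap for a Boltzmann equation with mass exchange. For the present equation that estimate takes one line, because $\psi$ is integrable.

Besides basic measure theory and Grönwall's lemma, we use the Picard–Lindelöf theorem in a Banach space and the **Dunford–Pettis theorem** (see [7]). The latter says that a bounded set $\mathcal F\subset L^1(0,\infty)$ is relatively weakly sequentially compact if
$$
\lim_{R\to\infty}\sup_{v\in\mathcal F}\int_R^\infty|v|=0\qquad\text{and}\qquad\lim_{\delta\to0}\sup_{v\in\mathcal F}\sup_{|E|\le\delta}\int_E|v|=0 .
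$$

## 2. Proof of Theorem 1

We may assume $\lambda=\mu\ge\nu$. Write $X=w(x)$ and $Y=w(y)$. Wherever $K\ne0$ we have $z\le\min(x,y)$, so $\hat x^{-\alpha}\hat y^{-\alpha}\le\hat z^{-2\alpha}$. Hence (A1) gives
$$
K(x,y,z)\le\tfrac12\psi(z)\bigl(X^\lambda Y^\nu+X^\nu Y^\lambda\bigr)\le\psi(z)X^\lambda Y^\lambda. \tag{2}
$$
This is the only bound on $K$ used for part (a).

**Lemma 2.** *Let $f=w^\lambda$, or $f=\min(w^\lambda,\varepsilon w^3)$ with $\varepsilon>0$. Then*
$$
\Delta_zf(x)\le6z^2X^{-2}f(x)\qquad(0\le z\le x). \tag{3}
$$

*Proof.* With $u=z/X<1$ we have
$$
\Delta_zw^p(x)=\bigl[(1+u)^p+(1-u)^p-2\bigr]X^p .
$$
The bracket is convex in $p$, equals $0$ at $p=1$, and equals $6u^2$ at $p=3$. So (3) holds for $w^p$ whenever $1\le p\le3$. It passes to minima, because $f\le g$ and $f(x)=g(x)$ imply $\Delta_zf(x)\le\Delta_zg(x)$. ∎

### Step 1. Approximate solutions

Extend $x\mapsto K(x,y,z)c(x)$ by zero to $x\le0$, and define the bilinear map
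$$
Q(c,d)(x)=\int_0^\infty\!\!\int_0^\infty\Delta_z\bigl[K(\cdot,y,z)c\bigr](x)\,d(y)\,dy\,dz .
$$
By (2) and translation in $x$, for bounded $f$,
$$
\|Q(c,d)\|_0\le4A\|c\|_\lambda\|d\|_\lambda,\qquad\langle f,Q(c,d)\rangle=\iiint\Delta_zf(x)\,K\,c(x)d(y). \tag{4}
$$
For $n\in\mathbb N$ consider the differential equation in $L^1$
$$
\dot c^n=Q(b^n,b^n),\qquad b^n:=\mathbf 1_{(0,n]}\max(c^n,0),\qquad c^n_0=c_0 .
$$
By (4) its right side is Lipschitz on bounded subsets of $L^1$, so it has a maximal solution.

For almost every $x$, the function $t\mapsto c^n_t(x)$ is absolutely continuous. The only negative term in its derivative carries the factor $b^n_t(x)$, which vanishes when $c^n_t(x)<0$. Hence $c^n\ge0$. Taking $f=1$ in (4) now shows that $\|c^n_t\|_0$ is constant, so the solution is global.

The function $Q(b^n,b^n)$ vanishes for $x>2n$. Therefore, for every $f$ that is bounded on bounded sets and has $fc_0\in L^1$,
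$$
\frac d{dt}\langle f,c^n\rangle=\iiint\Delta_zf(x)\,\kappa[b^n],\qquad\text{where }0\le b^n\le c^n. \tag{5}
$$
In particular $M_0(c^n)$ and $M_1(c^n)$ are constant, and so is their sum $\|c^n\|_1$.

### Step 2. Three test functions

Fix $T<\infty$. The following bounds hold for all $n$ and all $s,t\in[0,T]$.

**The moment: $f=w^\lambda$.** By (2) and (3),
$$
K\,\Delta_zw^\lambda(x)\le3z^2\psi(z)\bigl(X^{2\lambda-2}Y^\nu+X^{\lambda+\nu-2}Y^\lambda\bigr).
$$
In each monomial both exponents are at most $\lambda$, and their sum is $2\lambda+\nu-2\le\lambda+1$. Since $X,Y\ge1$, each monomial is at most
$$
\max(X,Y)^\lambda\min(X,Y)\le X^\lambda Y+XY^\lambda .
$$
Thus (5) gives $\frac d{dt}\|c^n\|_\lambda\le12A\|c_0\|_1\|c^n\|_\lambda$. By Grönwall's lemma and (4),
$$
\|c^n_t\|_\lambda\le B:=\|c_0\|_\lambda\,e^{12A\|c_0\|_1T},\qquad\|c^n_t-c^n_s\|_0\le4AB^2|t-s|. \tag{6}
$$

**The tail: $f_R=\min(w^\lambda,R^{\lambda-3}w^3)$.** Since $\lambda\le2$, (2) and (3) give
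$$
K\,\Delta_zf_R(x)\le6z^2\psi(z)f_R(x)Y^\lambda .
$$
Hence $\frac d{dt}\langle f_R,c^n\rangle\le6AB\langle f_R,c^n\rangle$. As $f_R=w^\lambda$ on $[R,\infty)$,
$$
\int_R^\infty w^\lambda c^n_t\,dx\le e^{6ABT}\langle f_R,c_0\rangle. \tag{7}
$$
The right side tends to $0$ as $R\to\infty$, by dominated convergence.

**Small sets: $f=\mathbf 1_E$.** We have $\Delta_z\mathbf 1_E(x)\le\mathbf 1_E(x+z)+\mathbf 1_E(x-z)$. For fixed $x$, each of the sets $\{z:x+z\in E\}$ and $\{z:x-z\in E\}$ has measure at most $|E|$. Using (2) in (5) and integrating in $z$ first, we get
$$
\int_Ec^n_t\,dx\le\int_Ec_0\,dx+2TB^2\sup_{|F|\le|E|}\int_F\psi\,dz. \tag{8}
$$
The right side tends to $0$ as $|E|\to0$, because $c_0$ and $\psi$ are integrable.

### Step 3. The limit

Since
$$
\int_Ew^\lambda c^n_t\le w(R)^\lambda\int_Ec^n_t+\int_R^\infty w^\lambda c^n_t ,
$$
the bounds (6)–(8) show that $\{w^\lambda c^n_t:n\in\mathbb N,\ t\le T\}$ satisfies the Dunford–Pettis conditions for every $T$. Choose a diagonal subsequence along which $w^\lambda c^n_t$ converges weakly in $L^1$ for every rational $t\ge0$.

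By the Lipschitz bound in (6), $\langle f,c^n_t\rangle$ then converges for every $t\ge0$ and every bounded $f$. So for each $t$ the relatively weakly compact sequence $w^\lambda c^n_t$ has only one weak limit point, which we call $w^\lambda c_t$, and it converges weakly to that point. The limit $c$ is nonnegative, conserves $M_0$ and $M_1$, and inherits both bounds in (6). By (2), $\iiint\kappa[c_s]\le AB^2$ for $s\le T$.

It remains to prove (1). Fix a bounded $f$ and a time $s$. By (7), $\|c^n_s-b^n_s\|_\lambda\to0$, so $v_n:=w^\lambda b^n_s$ converges weakly to $v:=w^\lambda c_s$. The right side of (5) equals $\langle g_n,v_n\rangle$, where
$$
g_n(x)=\int_0^\infty H(x,y)v_n(y)\,dy,\qquad H(x,y)=\frac1{X^\lambda Y^\lambda}\int_0^{\min(x,y)}K\,\Delta_zf(x)\,dz .
$$
By (2), $|H|\le4A\|f\|_{L^\infty}$. So the $g_n$ are uniformly bounded and converge pointwise to $g=\int H(\cdot,y)v(y)\,dy$.

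By Egorov's theorem, this convergence is uniform on $(0,R)$ outside a set of arbitrarily small measure. Together with (7) and (8), this gives $\langle g_n-g,v_n\rangle\to0$. Therefore
$$
\langle g_n,v_n\rangle\to\langle g,v\rangle=\iiint\Delta_zf(x)\,\kappa[c_s].
$$
These quantities are bounded by $4AB^2\|f\|_{L^\infty}$ for $s\le T$. Integrating (5) in time and using dominated convergence gives (1). This proves (a).

### Step 4. The negative moment

For $\alpha=0$, part (b) is part (a). Let $\alpha>0$ and test (1) with the bounded nonincreasing function $h=\min(\hat x^{-\alpha},N)$.

Where $h(x)=N$ we have $\Delta_zh(x)\le0$. Elsewhere $h(x)=\hat x^{-\alpha}$ and $\Delta_zh(x)\le h(x-z)\le\widehat{(x-z)}^{-\alpha}$. In both cases, by (A3),
$$
K\,\Delta_zh(x)\le C_\alpha\psi(z)\,h(x)\,\check x^\lambda\check y^\lambda\le C_\alpha\psi(z)\bigl(h(x)+X^\lambda\bigr)Y^\lambda .
$$
Thus, for $t\le T$,
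$$
\langle h,c_t\rangle\le\langle\hat x^{-\alpha},c_0\rangle+C_\alpha AB\int_0^t\bigl(\langle h,c_s\rangle+B\bigr)\,ds .
$$
Apply Grönwall's lemma and let $N\to\infty$ to obtain
$$
\langle\hat x^{-\alpha},c_t\rangle\le\bigl(\langle\hat x^{-\alpha},c_0\rangle+B\bigr)e^{C_\alpha ABT}.
$$
This proves (b) and completes the proof of Theorem 1. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1. We recover Theorems 1.11, 1.14 and 1.15 of [1], with no derivative condition on $K$. We also prove instantaneous loss of mass, which gives Theorem 1.17 of [1] subject to a qualification stated in §3.4.

### 3.1. Local existence for quadratic growth

Suppose $K\le\check x^2\check y^2\varphi(z)$ with $\varphi\in Y^+_{0,2}$, and let $0\ne c_0\in Y^+_{0,2}$. The condition $\mu+\nu\le3$ was used above only to obtain $B$. In the present case, (5) shows that $m=\langle1+x^2,c^n\rangle$ satisfies $\dot m\le2M_2(\varphi)m^2$. This supplies $B$, with $\lambda=2$, for every
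$$
T<T_*:=\bigl[2M_2(\varphi)\bigl(M_0(c_0)+M_2(c_0)\bigr)\bigr]^{-1}.
$$
The rest of Steps 1–3 is unchanged. We obtain a weak solution in $Y_{0,2}$ on $[0,T_*)$ that conserves $M_0$ and $M_1$. This contains [1, Theorem 1.14], where the existence time has $M_0(\varphi)+M_2(\varphi)$ in place of $M_2(\varphi)$.

### 3.2. Uniqueness

The next statement contains [1, Theorem 1.11]. The proof is the weighted $L^1$ argument of [1, 4], with a weight that is not singular at zero.

**Proposition 3.** *Let $1\le\lambda\le2$ and $K\le\hat x^{-\alpha}\hat y^{-\alpha}\check x^\lambda\check y^\lambda\varphi(z)$ with $\varphi\in Y^+_{-\alpha,\lambda}$. Two weak solutions $c,d$ in $Y_{-\alpha,2\lambda}$ with the same initial value coincide.*

*Proof.* Put $\chi=\hat z^{-\alpha}\varphi$. Then $\|\chi\|_\lambda<\infty$ and
$$
K\le\chi(z)X^\lambda Y^\lambda\min(\hat x^{-\alpha},\hat y^{-\alpha}).
$$
By (1), $e=c-d$ is the time integral of $Q(c,e)+Q(e,d)$. This integrand is bounded in $Y_{0,\lambda}$ on compact time intervals, since $w(x\pm z)\le2X$. So, with $g=w^\lambda\operatorname{sgn}e$, for almost every $t$,
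$$
\frac d{dt}\|e\|_\lambda=\iiint\Delta_zg(x)\,K\,\bigl(c(x)e(y)+e(x)d(y)\bigr).
$$
In the first term use $|\Delta_zg(x)|\le7X^\lambda$. In the second use
$$
e(x)\Delta_zg(x)\le|e(x)|\,\Delta_zw^\lambda(x)\le6z^\lambda|e(x)|,
$$
which follows from (3) and $z\le X$. The derivative is therefore at most $7\|\chi\|_\lambda\langle\hat x^{-\alpha}w^{2\lambda},c+d\rangle\|e\|_\lambda$. Grönwall's lemma gives $e=0$. ∎

### 3.3. Convex test functions and finite-time gelation

**Lemma 4.** *Let $c$ be a weak solution in $Y_{0,1}$.*

*(i) $M_1(c_s)$ is nonincreasing. It is constant on $[0,t]$ if $\int_0^t\iiint z\,\kappa[c_s]\,ds<\infty$.*

*(ii) If $M_1(c_s)$ is constant on $[0,t]$, then (1) holds up to time $t$, as an identity in $[0,\infty]$, for every convex $f\in C^1[0,\infty)\cap C^2(0,\infty)$ with $f(0)=f'(0)=0$.*

*Proof.* The function $m_\ell(x)=\min(x,\ell)$ satisfies $-z\le\Delta_zm_\ell(x)\le0$, and $\Delta_zm_\ell(x)=0$ once $\ell\ge x+z$. Test (1) with $m_\ell$ and let $\ell\to\infty$ to get (i).

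If $M_1$ is constant, (1) holds for $f(x)=x$, and hence for $(x-\ell)_+=x-m_\ell(x)$. Since $f(x)=\int_0^\infty(x-\ell)_+f''(\ell)\,d\ell$ and all terms are nonnegative, Tonelli's theorem gives (ii). ∎

Now let $1<\mu\le2$, $\varphi\in Y^+_{0,2}$ and $0\ne\varphi_1\in Y^+_{0,1+\mu}$, and suppose
$$
\varphi_1(z)\,\check x^2\check y^\mu\,\mathbf 1_{\{z<\min(x,y)\}}\le K\le\check x^2\check y^2\varphi(z).
$$
For a weak solution $c$ in $Y_{0,2}$ on $[0,T)$, set
$$
D(t)=M_\mu(c_t)-\frac{M_{1+\mu}(\varphi_1)}{M_2(\varphi_1)}M_1(c_0),\qquad a=\mu(\mu-1)2^{\mu-2}M_2(\varphi_1),
$$
and assume $D(0)>0$. By Lemma 4, $M_1$ is conserved, $x^\mu$ is an admissible test function, and $D$ is nondecreasing. No higher moment has to be propagated.

The remaining computation is that of [1]. We have
$$
\Delta_zx^\mu\ge\mu(\mu-1)(2x)^{\mu-2}z^2,\qquad\int_z^\infty x^\mu c_t\,dx\ge M_\mu(c_t)-z^{\mu-1}M_1(c_0).
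$$
By Jensen's inequality,
$$
\dot D\ge a\int_0^\infty\Bigl(\int_z^\infty x^\mu c_t\,dx\Bigr)^2\frac{z^2\varphi_1(z)}{M_2(\varphi_1)}\,dz\ge aD^2 .
$$
Hence $T\le1/(aD(0))$ and $D(t)\ge(D(0)^{-1}-at)^{-1}$. This gives [1, Theorem 1.15].

### 3.4. Instantaneous loss of mass

**Proposition 5.** *Let $\beta>2$ and $K\ge\varphi_1(z)\,\check x^\beta\,\mathbf 1_{\{z<\min(x,y)\}}$, where $0\le\varphi_1\in L^1$ and $\int_0^\delta\varphi_1>0$ for every $\delta>0$. If $c$ is a weak solution in $Y_{0,1}$ on $[0,T)$ with $c_0\ne0$, then $M_1(c_t)<M_1(c_0)$ for every $t\in(0,T)$.*

*Proof.* Suppose not. By Lemma 4(i), $M_1$ is constant on some $[0,t]$ with $t>0$. Since $\check x\ge1$, we may lower $\beta$ and assume $\beta=2+2\gamma$ with $0<\gamma\le1$.

Testing with $f=1$ shows that $M_0(c_s)$ is a constant $2\eta>0$. The set $\{c_s:s\le t\}$ is compact in $L^1$, so there is $\delta>0$ with $\int_0^{2\delta}c_s\le\eta$ for all $s\le t$.

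For $k>0$ take
$$
f(x)=x\exp(-kx^{-\gamma}),\qquad\text{so that}\qquad f''=\bigl(k^2\gamma^2x^{-\beta}+k\gamma(1-\gamma)x^{-2-\gamma}\bigr)f .
$$
This function is increasing and convex, satisfies $f(x)\le x$, and is admissible by Lemma 4(ii). For $z\le x$,
$$
\Delta_zf(x)\ge\int_0^z(z-u)f''(x+u)\,du\ge\tfrac12z^2k^2\gamma^2(2x)^{-\beta}f(x).
$$
Put $J(s)=\langle f,c_s\rangle-\eta f(\delta)$. Keeping only the region $z<\delta<\min(x,y)$ in (1) gives
$$
\dot J\ge ak^2\int_\delta^\infty fc_s\,dx\ge ak^2J,\qquad a:=2^{-\beta-1}\gamma^2\eta\int_0^\delta z^2\varphi_1\,dz>0 .
$$
Also $J(0)\ge\eta\bigl(f(2\delta)-f(\delta)\bigr)\ge\eta f(\delta)$. Therefore
$$
M_1(c_0)\ge J(t)\ge\eta\delta\exp\bigl(ak^2t-k\delta^{-\gamma}\bigr).
$$
Since $a,\eta,\delta$ do not depend on $k$, this is false for large $k$. ∎

The test function is modelled on $xe^{-k/x}$, an eigenfunction of $x^4\partial_x^2$. Up to a constant factor, that operator generates the reciprocal of the three-dimensional Bessel process, the classical example of a strict local martingale.

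Theorem 1.17 of [1] asserts, under an additional upper bound on $K$ and additional moment conditions, that no nonzero weak solution in $Y_{0,2}$ exists. Its proof first obtains conservation of $M_1$ from [1, Lemma 5.1], which assumes
$$
\int_0^t\iiint z^2\,\kappa[c_s]\,ds<\infty. \tag{9}
$$
Since $z\le1+z^2$, Lemma 4 and Proposition 5 exclude every nonzero solution satisfying (9), without those additional conditions. I do not know whether (9) follows from the other hypotheses of that theorem. I therefore claim its conclusion only for solutions that satisfy (9) or, more generally, conserve $M_1$.

### 3.5. The bound in the existence theorem must be local in time

Choose a nondecreasing $\theta\in C^2(\mathbb R;[0,1])$ that vanishes exactly on $(-\infty,0]$ and has $\theta''\le1$. The kernel $K=e^{-z}\theta(x-z)\theta(y-z)$ satisfies the hypotheses of the Lam–Schlichting theorem with $\alpha=0$, $\mu=2$, $\nu=0$. Any nonzero weak solution in $Y_{0,2}$ conserves $M_0$ and, by Lemma 4, also $M_1$.

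Suppose $M_2(c_t)\le B$ for all $t\ge0$, and put $\delta=M_1/(2M_0)$. Then $\int_\delta^\infty xc_t\ge M_1/2$, so $\int_\delta^\infty c_t\ge M_1^2/(4B)$ by the Cauchy–Schwarz inequality. By Lemma 4, $\dot M_2=2\iiint z^2\kappa[c_t]$. The region $z<\delta/2$, $x,y>\delta$ bounds this below by a positive constant, a contradiction.
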